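\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\C}{\mathbb C}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title{Classification of integrable Hamiltonian hydrodynamic chains with arbitrary moments}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify the Hamiltonian densities of Vlasov type that have zero Haantjes tensor and are regular at the zero distribution. A density may depend on finitely or infinitely many moments with arbitrary analytic weights; Kupershmidt's brackets correspond to one choice of weights. We prove that the linear and quadratic parts of the density are free, and that they determine it through Bethe equations, which also give all its conservation laws. We then list the solutions depending on finitely many moments. Apart from linear densities and one exceptional family, their weights are governed by Pearson's equation.

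\bigskip
\noindent MSC: 35L40, 35L65, 37K10.

\bigskip
\noindent Keywords: Hamiltonian hydrodynamic chains, Haantjes tensor, Vlasov equation, Bethe equations, Conservation laws.
\end{abstract}

\section{Introduction}

Kupershmidt's brackets \cite{Kup} generate the hydrodynamic chains
\begin{equation}
{\bf u}_t=\Big(B\frac{d}{dx}+\frac{d}{dx}B^t\Big)\frac{\partial h}{\partial {\bf u}},\qquad B^{ij}=(\alpha(i-1)+\beta)u^{i+j-1}.
\label{chain}
\end{equation}
Ferapontov, Khusnutdinova, Marshall and Pavlov \cite{FKMP} classified the densities $h(u^1,u^2)$ for which the Haantjes tensor of (\ref{chain}) vanishes, and also examined densities of three variables. They conjectured that every Hamiltonian chain with zero Haantjes tensor has infinitely many commuting conservation laws and hydrodynamic reductions. Similar classifications are known for three moments and the Kupershmidt--Manin bracket \cite{FM,GR}, and for one moment and Dorfman's brackets \cite{Dorf,Pav}. For non-Hamiltonian classifications see \cite{OPS,OS}. In the Hamiltonian results just cited, both the bracket and the number of moments are fixed in advance. Here we fix neither.

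We use the kinetic form of the problem, as in \cite{Gib,GR}. Let $D$ be a disc in the complex $p$-plane, and let $\mathcal D$ be the space of finitely supported distributions on $D$. A prime or $\partial$ denotes $d/dp$. A {\it density} is a formal series
$$
h=\sum_{m\ge1}\frac1{m!}\la f^{\otimes m},h^{(m)}\ra,\qquad f\in\mathcal D,
$$
whose kernels $h^{(m)}$ are symmetric and holomorphic on $D^m$. It defines the Vlasov equation
\begin{equation}
f_t=Vf_x=E'f_x-f'E_x,\qquad E(p)=\delta h/\delta f(p).
\label{vlasov}
\end{equation}
We write $e=h^{(1)}$, $\lambda=e'$, $K=h^{(2)}$, and call $h$ {\it regular} if $\lambda$ is not constant. We then shrink $D$ so that $\lambda$ is injective. The density {\it depends on finitely many moments} if it is a power series in finitely many variables $\la f,w_i\ra$. Equivalently, $h^{(m)}\in W^{\otimes m}$ for all $m$ and some finite-dimensional space $W$ of functions. The chain (\ref{chain}) arises from the weights $w_k=\beta p^{1+(k-1)\alpha/\beta}$, see Sect.~2.

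A {\it phase} is a skew-symmetric function $\phi(p,q)$ such that $(p-q)\phi$ is holomorphic on $D^2$. Given a phase and distinct points $p_1,\dots,p_m$, solve the Bethe equations
\begin{equation}
\theta_j=p_j+\sum_{k\ne j}\epsilon_k\,\phi(\theta_j,\theta_k),\qquad \epsilon_1^2=\dots=\epsilon_m^2=0,
\label{bethe}
\end{equation}
by iteration. The {\it Bethe density} $h_{\phi,e}$ has as its $m$-th kernel the coefficient of $\epsilon_1\cdots\epsilon_m$ in $\sum_j\epsilon_je(\theta_j)$. We shall see that these kernels have no poles.

\begin{theorem}
Let $h$ be a regular density, and put $\phi=K(p,q)/(\lambda(p)-\lambda(q))$. The following are equivalent:

\noindent {\rm (a)} the Haantjes tensor of $V$ vanishes;

\noindent {\rm (b)} there is a conserved density whose first kernel is not a linear combination of $1,p,e$;

\noindent {\rm (c)} $h=h_{\phi,e}$.

\noindent In this case the conserved densities are exactly the $h_{\phi,\tilde e}$ with arbitrary holomorphic $\tilde e$, and they Poisson commute. Every pair $e,K$ with $e'$ injective arises from a unique such $h$.
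\end{theorem}

In the next statement $b(z,w)=b_0+b_1(z+w)+b_2zw$, and $b_i,c$ are constants.

\begin{theorem}
A regular density with zero Haantjes tensor depends on finitely many moments if and only if it belongs to one of the following families.

\noindent {\rm (I)} $\phi=0$, so that $h$ is linear.

\noindent {\rm (II)} There is a coordinate $z=z(p)$ such that, with $w=z(q)$ and $\sigma=dp/dz$,
$$
\phi=\sigma(z)\sigma(w)\frac{Q(z,w)}{z-w}.
$$
Here $Q\ne0$ is a symmetric polynomial of degree at most two in each variable, and $Q\sigma_z/\sigma$ is a polynomial of degree at most one in $z$. The function $\lambda$ is rational in $z$, and $Q(z_0,w)\equiv0$ at each of its finite poles $z_0$.

\noindent {\rm (III)} After a shift of $p$, the function $\lambda$ is a polynomial in $p^n$ for some $n\ge2$, and
$$
\phi=pq\,\frac{b(p^n,q^n)}{p^n-q^n}+c(p-q),\qquad b\ne0,\quad c\neq0 .
$$
In all three cases the power series $h$ converges.
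\end{theorem}

In case (II), $\sigma$ solves Pearson's equation $\sigma_z/\sigma=L/R$ with $\deg L\le1$, $\deg R\le2$. Sort the solutions by the roots of $R$, sending a double root to infinity. Up to a M\"obius change of $z$ and a constant factor in $\sigma$, this gives six types:
$$
\begin{array}{l|l}
\sigma & Q\\ \hline
1&\mbox{arbitrary}\\
z^{s-1}& zw\,b(z,w)\\
\exp z& b(z,w)\\
z^{s_0-1}(z-1)^{s_1-1}& c\,z(z-1)w(w-1)\\
z^{s-1}\exp z& c\,zw\\
\exp z^2& c
\end{array}
$$
The first row belongs to the Kupershmidt--Manin bracket, and the second to Kupershmidt's brackets with $s=\beta/\alpha$. In general, the weights $R\sigma z^k$ are those of Dorfman's brackets, see \cite[Sect.~2]{Pav}. Thus integrability itself selects these brackets among all analytic weights. Poles of $\lambda$ add negative moments to them.

Regularity is an open condition that holds for the generic density in \cite{FKMP}. It does exclude densities singular at ${\bf u}=0$, such as $u^1u^2+c/u^1$, and the case $\alpha=0$.

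Sect.~2 derives the integrability conditions, and Sect.~3 solves them and proves Theorem 1. In Sect.~4 we study the poles of a generating function, which leads to the proof of Theorem 2 in Sect.~5. In Sect.~6 we deduce the conservation law part of the conjecture of \cite{FKMP} for regular densities $h(u^1,\dots,u^n)$ with any $n$.

\section{The integrability conditions}

Let $\partial_\xi$ be the derivative with respect to $f$ in the direction $\xi\in\mathcal D$. Then $V\xi=E'\xi-f'\partial_\xi E$, and the Nijenhuis and Haantjes tensors are
\begin{align*}
N(\xi,\eta)&=(\partial_{V\xi}V)\eta-(\partial_{V\eta}V)\xi-V(\partial_\xi V)\eta+V(\partial_\eta V)\xi,\\
H(\xi,\eta)&=N(V\xi,V\eta)-VN(V\xi,\eta)-VN(\xi,V\eta)+V^2N(\xi,\eta).
\end{align*}
They are formal series in $f$ and transform as tensors under formal changes of variables.

To recover (\ref{chain}) with $\alpha\ne0$, put $w_1=\beta p$, $z=p^{\alpha/\beta}$ if $\beta\ne0$, and $w_1=1$, $z=\exp(\alpha p)$ if $\beta=0$. Let $w_k=w_1z^{k-1}$. Then
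$$
w_i'w_j=(\alpha(i-1)+\beta)w_{i+j-1},
$$
so the moments $u^k=\la f,w_k\ra$ of (\ref{vlasov}) satisfy (\ref{chain}). Choose $D$ so that $z$ is injective and $w_1$ has no zeros. By Hermite interpolation, the linear map $f\mapsto{\bf u}$ is injective, and any finite set of moments can be prescribed. Hence (\ref{chain}) has zero Haantjes tensor if and only if $V$ does. Conservation of a density $g(u^1,\dots,u^k)$ also means the same for both systems.

Below, $\lambda_j=\lambda(p_j)$, and similarly for other functions.

\begin{lemma}
Two regular densities with zero Haantjes tensor and the same $e$ and $K$ coincide.
\end{lemma}

\noindent{\bf Proof.} Let $a\not\equiv0$ be the difference of their $m$-th kernels, with $m\ge3$ minimal. To lowest order, the two operators differ by
$$
U\xi=\frac{a'(\cdot,f,\dots,f)}{(m-1)!}\,\xi-\frac{a(\cdot,\xi,f,\dots,f)}{(m-2)!}\,f',
$$
which has degree $m-1$ in $f$. In degree $m-2$, the difference of the Haantjes tensors is obtained by substituting $U$ for the differentiated $V$, and multiplication by $\lambda$ for every other $V$.

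Take $\xi=\delta_{p_1}$, $\eta=\delta_{p_2}$ and $f=\sum_{j=3}^m\epsilon_j\delta_{p_j}$, with all points distinct. Away from $p_1$ and $p_2$, this difference equals
$$
-(\lambda_1-\lambda_2)(\lambda-\lambda_1)(\lambda-\lambda_2)\,\frac{a(\cdot,p_1,p_2,f,\dots,f)}{(m-3)!}\,f'.
$$
The coefficient of $\epsilon_3\cdots\epsilon_m\delta'_{p_3}$ gives $a(p_1,\dots,p_m)=0$, a contradiction. $\square$

\medskip
Next let $g$ be a second density, and let $G=\delta g/\delta f$. By (\ref{vlasov}),
$$
g_t=\la f,E'G\ra_x+\la f,G'E_x-E'G_x\ra .
$$
The last term is the density of the Poisson bracket. Thus $g$ is conserved, or commutes with $h$, precisely when the one-form $\xi\mapsto\la f,G'\partial_\xi E-E'\partial_\xi G\ra$ is closed. Let $\mathcal K(p,q)$ and $\mathcal L(p,q)$ be the second variational derivatives of $h$ and $g$, and write $\mathcal K_q=\mathcal K(\cdot,q)$. Evaluating the exterior derivative on $\delta_p,\delta_q$, we obtain the condition
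\begin{equation}
\mathcal K(p,q)\big(G'(p)-G'(q)\big)-\mathcal L(p,q)\big(E'(p)-E'(q)\big)
+\la f,(\mathcal K_q\mathcal L_p-\mathcal K_p\mathcal L_q)'\ra=0 .
\label{comm}
\end{equation}
Put $\mu=\partial g^{(1)}$. The part of (\ref{comm}) of degree $m-2$ reads
\begin{equation}
(\mu_1-\mu_2)h^{(m)}-(\lambda_1-\lambda_2)g^{(m)}=T_m,
\label{commm}
\end{equation}
where $T_2=0$ and $T_m$ is a differential polynomial in the kernels of order less than $m$.

\medskip
\noindent{\bf Remark 1.} Suppose that $m\ge3$ and that $1,\lambda,\mu$ are linearly independent. Then the equation $(\mu_1-\mu_2)a=(\lambda_1-\lambda_2)\tilde a$ has no nonzero symmetric holomorphic solutions $a,\tilde a$. Indeed, it also holds with the index $2$ replaced by $3$, and the determinant of these two equations is not identically zero.

\section{The Haantjes tensor and conservation laws of Bethe densities}

\begin{lemma}
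For every phase $\phi$, the kernels of $h_{\phi,e}$ are holomorphic and its Haantjes tensor vanishes. All Bethe densities with the same phase commute.
\end{lemma}

For holomorphic phases, the computation in Sect.~3.1 is the dressing calculation of generalized hydrodynamics \cite{CDY,BCDF}. The Hamiltonian structure of that theory and the involutivity of its charges were established in \cite{BCD}. The chains (\ref{chain}) require a pole on the diagonal, which we treat in Sect.~3.2.

\subsection{Holomorphic phases}

For $\rho\in\mathcal D$ put
$$
P(\theta)=\theta-\la\rho,\phi(\theta,\cdot)\ra,\qquad \la f,\psi\ra=\la\rho,\psi\circ P\ra ,
$$
where $\psi\circ P$ is expanded by Taylor's formula. The map $\rho\mapsto f$ is a formal change of variables tangent to the identity. For $\rho=\sum\epsilon_j\delta_{\theta_j}$ it reproduces (\ref{bethe}), so $h_{\phi,e}=\la\rho,e\ra$.

Let $v=E'\circ P$. Varying $\rho$ gives $\la\delta\rho,e\ra=\la\delta\rho,E\circ P\ra+\la v\rho,\delta P\ra$. Since $\phi$ is skew-symmetric, this means that
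\begin{equation}
E(P(\theta))=e(\theta)-\la v\rho,\phi(\theta,\cdot)\ra .
\label{dress}
\end{equation}
Consider the flow $\rho_t=(v\rho)_x$. By (\ref{dress}) it implies $P_t=(E\circ P)_x$. Hence
$$
\la f_t,\psi\ra=\la(v\rho)_x,\psi\circ P\ra+\la\rho,\psi'(P)\,(vP_x+E_x(P))\ra
=\la f,E'\psi\ra_x+\la f,E_x\psi'\ra,
$$
which is (\ref{vlasov}). So this flow is the Vlasov equation in the variable $\rho$, and every $\la\rho,\tilde e\ra$ is conserved.

Differentiating the equation for $P$ in $\theta$ gives $P'_t=(vP')_x$. Therefore the variable $n=\rho/P'$ satisfies $n_t=vn_x$, and in this variable $V$ is multiplication by $v$. Then $N(\xi,\eta)=J(\xi)\eta-J(\eta)\xi$, where $J(\xi)=\partial_{v\xi}v-v\partial_\xi v$ is a function. Substituting this into the formula for $H$ gives $H=0$.

\subsection{Phases with a pole}

Polarize a homogeneous part of (\ref{comm}) or of $H$, and evaluate it on delta functions at distinct points $p_j$. If the arguments of a polarized term of $V$ have disjoint supports, that term involves kernels only at tuples of distinct points. Its value is supported in the union of those supports.

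The resulting expression therefore depends only on finitely many derivatives of $\phi$ at the pairs $(p_j,p_k)$, $j\ne k$. These derivatives can be matched by a skew-symmetric polynomial. By Sect.~3.1, the equations (\ref{commm}) and $H=0$ thus hold off the diagonals.

It remains to show that the kernels are holomorphic, which we do by induction on $m$. This is clear for $h^{(2)}=(\lambda_1-\lambda_2)\phi(p_1,p_2)$. Let $m\ge3$, and let $a,\tilde a$ be the $m$-th kernels for $e=p^2/2$ and $e=p^3/3$. By (\ref{commm}), the functions $(p_1^2-p_j^2)a-(p_1-p_j)\tilde a$, $j=2,3$, are holomorphic. Eliminating $\tilde a$, we see that $(p_1-p_2)(p_1-p_3)(p_2-p_3)a$ is holomorphic. It is skew-symmetric in $p_1,p_2,p_3$, so $a$ is holomorphic.

For arbitrary $e$, equation (\ref{commm}) now shows that $(p_1-p_2)h^{(m)}$ is holomorphic. It is skew-symmetric in $p_1,p_2$, so $h^{(m)}$ is holomorphic too. The identities extend to the diagonals by continuity, and Lemma 2 follows. $\square$

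\subsection{Proof of Theorem 1}

By Lemma 2, (c) implies (a) and (b). The densities $h$ and $h_{\phi,e}$ have the same first two kernels, so (a) implies (c) by Lemma 1.

Assume (b), and let $g$ be the conserved density, with $g^{(1)}=\tilde e$. Equation (\ref{commm}) with $m=2$ gives $g^{(2)}=(\mu_1-\mu_2)\phi$. Thus the commuting pairs $(h,g)$ and $(h_{\phi,e},h_{\phi,\tilde e})$ agree up to order two. By (\ref{commm}) and Remark 1 they agree to all orders, which proves (c).

Finally, for a given regular $h$, the equations (\ref{commm}) determine $g$ from $g^{(1)}$. The remaining assertions follow from Lemma 2. $\square$

\section{The generating function and its poles}

From now on $h=h_{\phi,e}$ is regular. We write $\phi_q=\phi(\cdot,q)$ and $K_q=K(\cdot,q)$. ``Generic'' means outside a countable union of proper analytic subsets.

Fix distinct $q_1,\dots,q_k$ and put $\phi_j=\phi_{q_j}$. Choose $p_j$ so that $\theta_j=q_j$ solve (\ref{bethe}), and take $f=\sum\epsilon_j\delta_{p_j}$. Add one more point, with $\theta_0=\theta$, and collect the terms containing $\epsilon_0$ in $h$. This gives the analogue of (\ref{dress}) and its derivative:
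\begin{equation}
E(\theta-A(\theta))=e-\tilde A,\qquad E'(\theta-A(\theta))=\frac{\lambda-\tilde A'}{1-A'} .
\label{gen}
\end{equation}
Here $A=\sum\epsilon_j\phi_j$ and $\tilde A=\sum\epsilon_jv_j\phi_j$, with $v_j=E'(p_j)=\lambda(q_j)+O(\epsilon)$.

Let $E_k$ be the coefficient of $\epsilon_1\cdots\epsilon_k$ in $E$. It equals $h^{(k+1)}(\cdot,q_1,\dots,q_k)$ plus a linear combination of $q$-derivatives of the kernels of orders $2,\dots,k$. Hence $h$ depends on finitely many moments if and only if all $E_k$ lie in one finite-dimensional space.

Lagrange inversion gives $E=e-\tilde A+\sum_{l\ge1}\frac1{l!}\partial^{l-1}\big(A^l(\lambda-\tilde A')\big)$. Thus $E_1=K_{q_1}$, and for $k\ge2$
\begin{equation}
E_k=S_k+\cdots,\qquad
S_k=\partial^{k-2}\Big[\phi_1\cdots\phi_k\Big(\lambda'+\sum_j(\lambda-\lambda(q_j))\frac{\phi_j'}{\phi_j}\Big)\Big].
\label{S}
\end{equation}
The dots stand for a linear combination, with constant coefficients, of the $\phi_j$ and the terms $\partial^{l-2}(\phi'_{j_1}\phi_{j_2}\cdots\phi_{j_l})$ with $2\le l<k$.

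Let $\mathcal M$ be the field of meromorphic functions on $D$, and put $\omega=1/\lambda'=dp/d\lambda$. Suppose that $\phi\ne0$, and that $\mathcal F\subset\mathcal M$ is a finite extension of $\C(\lambda)$ with
\begin{equation}
\omega'\in\mathcal F,\qquad K\in\omega\mathcal F\otimes\omega\mathcal F .
\label{F}
\end{equation}
Let $X\supset D$ be the compact Riemann surface of $\mathcal F$. For $F\in\omega\mathcal F$, both the vector field $F\partial$ and the function $F'$ are meromorphic on $X$. By the {\it order} of $F$ at a point we mean the order of $F\partial$. Note that $E_k\in\omega\mathcal F$.

We call $F$ {\it admissible} at $o\in X$ if $F\partial$ and $F'$ are regular at $o$, and $F\partial$ vanishes there whenever $o$ is a pole of $\lambda$.

\begin{lemma}
If $\phi_q$ is admissible at $o$ for generic $q$, then the orders of the $E_k$ at $o$, for generic $q_j$, have a lower bound independent of $k$. The converse holds if $\mathcal F$ lies in the differential field generated by $\lambda$ and the $\phi_q$.
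\end{lemma}

\noindent{\bf Proof.} Let $z\in\mathcal F$ be a local parameter at $o$. Put $\sigma=dp/dz$ and $\Gamma=\sigma_z/\sigma\in\mathcal F$. Let $\kappa\ge0$ be the order of the pole of $\Gamma$, and let $\nu$ be the order of $\phi_q$ for generic $q$. Put $d=\max(1,\kappa)$ and $\ell=\min(0,{\rm ord}_o\lambda)$. We have
\begin{equation}
\partial(\sigma^ja)=\sigma^{j-1}(a_z+j\Gamma a).
\label{nabla}
\end{equation}
So admissibility means that either $\nu\ge d$, or $\nu=\kappa=\ell=0$. Also, a term of (\ref{S}) with $l$ factors $\phi_j$ has order at least
$$
\nu_l=l\nu-(l-1)d+\ell .
$$
If $\nu\ge d$, all orders are at least $\nu+\ell$. If $\nu\ge0$ and $\kappa=\ell=0$, they are nonnegative by (\ref{nabla}). This proves the first assertion.

Suppose now that admissibility fails. Then $\nu<d$, and $\nu_l$ decreases strictly to $-\infty$. So the orders are unbounded whenever $S_k$ has order exactly $\nu_k$ for infinitely many $k$.

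{\it Case $\kappa\ge2$.} The term $j\Gamma a$ dominates in (\ref{nabla}). The leading term of $S_k/\sigma$ is therefore that of
$$
(k-1)!\,\Gamma^{k-1}\prod_j(\phi_j/\sigma)\sum_j(\lambda-\lambda(q_j)).
$$
For generic $q_j$ its order is $\nu_k$, as required.

{\it Case $\kappa\le1$.} Now $\nu\le0$, and $\sigma$ is $z^{s-1}$ times a unit, for some $s\in\C$. So $\phi_j\sim z^\gamma$ with $\gamma=s-1+\nu$. The square bracket in (\ref{S}) begins with $(k\gamma+\ell)z^{k\gamma+\ell-s}$, times a factor that is nonzero for generic $q_j$. Hence $S_k$ has order $\nu_k$ unless
$$
\prod_{i=0}^{k-2}(k\gamma+\ell-is)=0 ,
$$
that is, unless $(k(1-\nu)-\ell)/s$ is an integer between $2$ and $k$.

Suppose this happens for all large $k$. Comparing consecutive values of $k$ shows that $(1-\nu)/s$ is a positive integer. The upper bound $k$ then forces $s=1-\nu$ and $\ell=0$. If $s=1$, then $\nu=\kappa=\ell=0$, which is admissible. So $s\ge2$ is an integer and $\gamma=0$.

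In this remaining case, choose a local parameter $\zeta$ with $p={\rm const}+\zeta^s$. Then $\lambda=\sum\lambda_{(i)}\zeta^i$ and $\phi_q=\sum\phi_{(i)}(q)\zeta^i$ are holomorphic, and $\phi_{(0)}\not\equiv0$. They cannot all be series in $\zeta^s$. Otherwise the same would hold for every element of $\mathcal F$, including $z$.

Let $r$ be the least exponent not divisible by $s$ that occurs in them. Since $\partial$ preserves power series in $\zeta^s$, a term with $l$ factors $\phi_j$ is such a series plus $O(\zeta^{r-(l-1)s})$. The coefficient of $\zeta^{r-(k-1)s}$ in $S_k$ is a nonzero multiple of
$$
\lambda_{(r)}+\sum_{j=1}^k\chi(q_j),\qquad \chi(q)=(\lambda_{(0)}-\lambda(q))\frac{\phi_{(r)}(q)}{\phi_{(0)}(q)} .
$$
If this vanished identically for two values of $k$, we would have $\lambda_{(r)}=0$ and $\chi\equiv0$, contrary to the choice of $r$. So the orders of the $E_k$ are again unbounded. $\square$

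\section{Integrable densities with finitely many moments}

We now prove Theorem 2. In Sects.~5.1--5.4 we assume that $h^{(m)}\in W^{\otimes m}$ for all $m$, with $\dim W<\infty$.

\subsection{Case $K(p,p)\equiv0$}

Here $\phi$ is holomorphic, so we may use (\ref{dress}) with $\rho=t\delta_q$, where $t$ is a formal parameter. Put $a=\phi_q$. Differentiating (\ref{dress}) at $\theta=q$ gives $v(q)=\lambda(q)$. Hence
$$
Y(p,t):=E(p)-\lambda(q)p=y(\theta),\qquad p=\theta-ta(\theta),\qquad y(\theta)=e(\theta)-\lambda(q)\theta .
$$
The Taylor coefficients of $Y$ in $t$ lie in $W_1=W+\C p$. Therefore
$$
\det\big(\partial_p^{i+1}\partial_t^jY\big)_{i,j=0}^{M}=0\qquad\mbox{for }M=\dim W_1 .
$$
Pass to the variables $\theta,t$, and put $J=1-ta'(\theta)$. Then $\partial_p$ becomes $J^{-1}\partial_\theta$, and $\partial_t$ becomes $\partial_t+aJ^{-1}\partial_\theta$. The entries of the determinant are now rational in $t$.

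If $a''\not\equiv0$, fix $\theta$ with $aa'a''y'\ne0$. At $J=0$ the entry $(i,j)$ has the leading term
$$
(2i+2j-1)!!\;a^jy'(ta'')^{i+j}J^{-2i-2j-1}.
$$
The matrix $\big((2i+2j-1)!!\big)$ is the Gram matrix of $1,x^2,x^4,\dots$ for the Gaussian measure, so it is nonsingular. This is a contradiction. Thus every $\phi_q$ is affine, and skew-symmetry gives $\phi=c(p-q)$.

If $c=0$ we have (I). Otherwise $\theta=q+(p-q)/(1-ct)$, and $W_1$ contains $(p-q)^k\partial^ke$ for all $q$ and all $k\ge2$. For fixed $k$ these functions span a space of dimension $k+1$ unless $\partial^ke=0$. So $e$ is a polynomial. This is (II) with $z=p$ and $Q=c(z-w)^2$, the phase of the hard rod gas.

\subsection{General case: construction of the curve}

Assume that $K(p,p)\not\equiv0$. A kernel has {\it finite rank} if it lies in $\mathcal M\otimes_\C\mathcal M$. Let $\mathcal Y$ be the set of $y\in\mathcal M$ for which $(y(p)-y(q))\phi(p,q)$ has finite rank. It is closed under sums, products and inverses, and it contains $\lambda$.

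\medskip
\noindent{\it Step 1: $\mathcal Y$ is a finite extension of $\C(\lambda)$.} Let $\bar K$ be the image of $K$ in $\mathcal M\otimes_{\C(\lambda)}\mathcal M$. It is nonzero, because multiplication sends it to $K(p,p)$. For $y\in\mathcal Y$, the kernel $(y(p)-y(q))K$ is $\lambda(p)-\lambda(q)$ times a kernel of finite rank. Hence $(y\otimes1)\bar K=(1\otimes y)\bar K$.

Contract the second factor of $\bar K$ with all $\C(\lambda)$-linear functionals. The result is a nonzero subspace of $\mathcal M$, finite-dimensional over $\C(\lambda)$ and stable under multiplication by $\mathcal Y$. This proves the claim. In particular, $\mathcal Y$ is closed under $d/d\lambda$.

\medskip
\noindent{\it Step 2: $\phi_q'$ and $\omega'$ belong to $\mathcal Y$.} Write $\phi_{ij}=\phi(p_i,p_j)$. Iterating (\ref{bethe}) gives
\begin{equation}
h^{(3)}=\sum_{\rm cyc}\Big[\lambda_1'\phi_{12}\phi_{13}+(\lambda_1-\lambda_2)\phi_{13}\,\partial_1\phi_{12}+(\lambda_1-\lambda_3)\phi_{12}\,\partial_1\phi_{13}\Big].
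\label{h3}
\end{equation}
The first two displayed terms add up to $\phi_{13}\,\partial_1K(p_1,p_2)$. Fix $p_3=q$. Modulo kernels of finite rank in $p_1,p_2$, the sum equals $(y(p_1)-y(p_2))\phi_{12}$ with $y=(\lambda-\lambda(q))\phi_q'$. Since $h^{(3)}$ has finite rank, $\phi_q'\in\mathcal Y$.

Next, $\lambda'\phi_q=K_q'-(\lambda-\lambda(q))\phi_q'$. The $K_q'$ span a finite-dimensional space. The $\phi_q$ do not, because generically $\phi_q$ has a pole at $q$. So some nonzero linear combination $F$ of the $\phi_q$ has the form $\omega a$ with $a\in\mathcal Y$. Then $F'=\omega'a+da/d\lambda$ lies in $\mathcal Y$, and hence so does $\omega'$.

\medskip
Let $\mathcal A\subset\mathcal Y$ be the field generated over $\C$ by $\lambda$, $\omega'$ and all $\phi_q'$. Put $\mathcal B=\mathcal A(\omega)$. Since $\partial$ maps $\omega^j\mathcal A$ into $\omega^{j-1}\mathcal A$, the field $\mathcal B$ is closed under $\partial$. The right-hand side of the second equation in (\ref{gen}) has coefficients in $\mathcal A$.

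\medskip
\noindent{\it Step 3: $\phi_q\in\mathcal B$ for all $q$.} Suppose not. Among the $\phi_q$, choose a basis $F_1,F_2,\dots$ of their span modulo $\mathcal B$. By Ostrowski's theorem \cite{Ost}, primitives of elements of $\mathcal B$ that are linearly independent over $\C$ modulo $\mathcal B$ are algebraically independent over $\mathcal B$.

So the shift $\tau_t:F_1\mapsto F_1+t$ is an automorphism of $\mathcal B[F_1,F_2,\dots]$ commuting with $\partial$. We have $\tau_t\phi_q=\phi_q+tc(q)$. Here $c\not\equiv0$, and $c$ is holomorphic because $K$ has finite rank.

Put $C=\sum\epsilon_jc(q_j)$. Applying $\tau_t$ to the second equation in (\ref{gen}) gives $\tau_tE'=\exp(tC\partial)E'$. Since $\dim W<\infty$, the left-hand side has degree less than some $M$ in $t$, where $M$ is independent of $k$. Hence $C^M\partial^ME'=0$.

Take $k=M+1$. The terms of degrees $M$ and $M+1$ in the $\epsilon_j$ give
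$$
\partial^M\lambda=0,\qquad \sum_j\frac{\partial^{M+1}K_{q_j}}{c(q_j)}=0
$$
for generic $q_j$. Thus $\lambda$ and all $K_q$ are polynomials in $p$. Then every $\phi_q$ is rational in $p$, and so algebraic over $\C(\lambda)$. This contradicts the transcendence of $F_1$.

\medskip
\noindent{\it Step 4: $\phi_q\in\omega\mathcal A+c(q)$ with constants $c(q)$.} If $\omega\in\mathcal A$, take $c=0$. Otherwise there are two possibilities. If $\omega$ is transcendental over $\mathcal A$, put $t=2$. If it is algebraic of degree $n\ge2$, its conjugates solve the same first-order linear equation as $\omega$ and are constant multiples of it. Then $\omega^n\in\mathcal A$, and we put $t=\exp(2\pi i/n)$.

In both cases $\tau:\omega\mapsto t\omega$ is an automorphism of $\mathcal B$ with fixed field $\mathcal A$, and $\partial\tau=t\tau\partial$. Since $\phi_q'\in\mathcal A$, the difference $\tau\phi_q-t\phi_q$ is a constant. Write it as $(1-t)c(q)$. Then $(\phi_q-c(q))/\omega$ is fixed by $\tau$, which proves the claim. As before, $c$ is holomorphic.

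\medskip
\noindent{\it Step 5: if $c\not\equiv0$, then $\omega$ is algebraic over $\mathcal A$.} Write $A=A_0+C$, where $C=\sum\epsilon_jc(q_j)$ and $A_0$ has coefficients in $\omega\mathcal A$. By (\ref{gen}) and Lagrange inversion, $E'=\exp(C\partial)Z$, where $Z=\lambda+O(\epsilon)$ has coefficients in $\mathcal A$.

Suppose that $\omega$ is transcendental. Then $E_k'$ is a polynomial in $\omega^{-1}$ over $\mathcal A$, and its component in $\omega^{-k}\mathcal A$ is $c(q_1)\cdots c(q_k)\,\partial^k\lambda$. The degrees of these polynomials are bounded, so $\lambda$ is a polynomial in $p$. But then $\omega=1/\lambda'$ is algebraic over $\C(\lambda)$, a contradiction.

\subsection{Case $c\equiv0$}

Now (\ref{F}) holds with $\mathcal F=\mathcal A$, and $\phi\,\partial_p\otimes\partial_q$ is meromorphic on $X\times X$. By Lemma 3, at each point of $X$ the function $\phi_q$ is admissible for generic $q$. So the polar divisor has no component $\{o\}\times X$ or $X\times\{o\}$.

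For every $y\in\mathcal A$, the kernel $(y(p)-y(q))\phi$ has finite rank, and so has poles only along components of that kind. Since $\mathcal A$ separates the points of $X$, the only pole of $\phi\,\partial_p\otimes\partial_q$ is the simple pole on the diagonal.

Thus, for generic $q$, the vector field $\phi_q\partial$ has exactly one pole, and it is simple. This is impossible in genus $\mathsf g\ge2$, where $3-2\mathsf g<0$. It is also impossible in genus one, by the residue theorem. Hence $X$ is the Riemann sphere.

Choose a coordinate $z$ on $X$ such that $\lambda$ has a pole at $z=\infty$. Then
$$
\phi_q\partial=\sigma(w)\frac{Q(z,w)}{z-w}\,\partial_z
$$
with a symmetric polynomial $Q$. This vector field vanishes at infinity, so $\deg_zQ\le2$. It also vanishes at the finite poles of $\lambda$. Regularity of $\phi_q'$ away from $q$, including at infinity, says that $Q\sigma_z/\sigma$ is a polynomial of degree at most one in $z$. This is (II).

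\subsection{Case $c\not\equiv0$}

By Step 5, (\ref{F}) holds with $\mathcal F=\mathcal B$, and $\tau$ generates a cyclic group of order $n\ge2$ acting on $X$. Decompose $\phi$ into characters of this group in each variable.

In the first variable only the characters $1$ and $t$ occur, and the invariant part is $c(q)$. By skew-symmetry the same characters occur in the second variable, with invariant part $-c(p)$. The part invariant in both variables is then a skew-symmetric constant, so it is zero. Hence
$$
\phi=\phi^0(p,q)+c(q)-c(p),\qquad c\in\omega\mathcal A,
$$
where $\phi^0$ has character $t$ in each variable.

Lemma 3 applies at every point of $X$. Admissibility is a linear condition and is compatible with $\tau$. Averaging over the group in either variable, we find that the functions $1$ and $c$ are admissible everywhere.

Thus $\partial$ is a holomorphic vector field that vanishes at the poles of $\lambda$, and so $X$ is a sphere. The function $c'$ is holomorphic on $X$, hence constant. It is nonzero, because $c$ has character $t\ne1$. After a shift, $p$ is therefore a constant multiple of $c$.

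So $p$ is a rational function whose differential has no zeros, and hence a global coordinate on $X$. It follows that $\tau p=tp$ and $\mathcal A=\C(p^n)$. The only zero of $\partial$ is $p=\infty$, so $\lambda$ is a polynomial in $p^n$.

Since $p^n\in\mathcal Y$, the kernel $(p^n-q^n)\phi^0$ has finite rank. By admissibility it is a polynomial, and $\phi^0=O(p)$ at infinity. In view of its characters it equals $pq\,b(p^n,q^n)$. Here $b\ne0$, because $\phi$ has a pole on the diagonal. This is (III).

\subsection{The converse and convergence}

Case (I) is obvious. In case (II), take $\mathcal F=\C(z)$. At each point of the sphere, $\phi_q$ is admissible for generic $q$. By Lemma 3 and its proof, the rational functions $h^{(k+1)}(\cdot,q_1,\dots,q_k)/\sigma$ have poles of bounded order at finitely many fixed points. Their only other possible poles are the points $z(q_j)$, and these are excluded by Lemma 2. So they lie in a fixed finite-dimensional space.

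In case (III), write $\phi=\phi^0+c(p-q)$ and $h^0=h_{\phi^0,e}$. The density $h^0$ is of type (II) with $z=p^n$. At $z=0$ the bound of Lemma 3 is $\nu+\ell\ge1$, so all the weights of $h^0$ are polynomials in $p$.

Put $m_i=\la f,p^i\ra$. By skew-symmetry, $\sum\epsilon_j\theta_j=m_1$. Hence (\ref{bethe}) is equivalent to the Bethe equations for $\phi^0$ with the data
$$
\tilde p_j=\frac{p_j-cm_1}{1-cm_0},\qquad \tilde\epsilon_j=\frac{\epsilon_j}{1-cm_0}.
$$
Therefore
\begin{equation}
h=(1-cm_0)\,h^0\Big[\sum_j\tilde\epsilon_j\delta_{\tilde p_j}\Big],
\label{rods}
\end{equation}
which depends on finitely many $m_i$.

To prove convergence, let $g=h_{\phi,\tilde e}$ with $\tilde e'=\lambda^2$. It belongs to the same family as $h$. So $h$ and $g$ are power series in one finite set $u$ of moments with linearly independent weights.

Differentiate (\ref{comm}) in the direction of a third delta function. Then restrict $f$ to a subspace of $\mathcal D$ on which $u$ is a linear coordinate system. The result is a linear system for the third derivatives of $h$ and $g$. Its coefficients are polynomial in $u$ and in the first and second derivatives. By Remark 1, its homogeneous part has only the zero solution at $u=0$.

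So finitely many of these equations express all third derivatives analytically through $u$ and the lower derivatives. Along rays through the origin we obtain analytic ordinary differential equations that depend analytically on the direction. By Cauchy's theorem the formal solution converges. This completes the proof of Theorem 2. $\square$

\section{Conservation laws for Kupershmidt's brackets}

We return to the notation $w_k=w_1z^{k-1}$ of Sect.~2. Subscripts on $h$ now denote derivatives at ${\bf u}=0$. Then $\lambda=\sum_k(\alpha(k-1)+\beta)h_kz^{k-1}$.

\begin{theorem}
Let $\alpha\ne0$, and let $h(u^1,\dots,u^n)$ be analytic at ${\bf u}=0$ with nonconstant $\lambda$. The Haantjes tensor of {\rm(\ref{chain})} vanishes if and only if the chain has infinitely many Poisson commuting conserved densities with independent linear parts, each an analytic function of finitely many $u^k$.
\end{theorem}

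\noindent{\bf Proof.} The ``if'' part follows from Theorem 1. Conversely, let the Haantjes tensor vanish. The derivatives $w_k'$ span a subspace of codimension at most one in $\C[z]$. So there are infinitely many independent $\tilde e\in w_1\C[z]$ for which $\tilde e'$ is a nonconstant polynomial in $\lambda$. By Theorems 1 and 2, the densities $g=h_{\phi,\tilde e}$ commute, converge and depend on finitely many moments.

It remains to check that these moments can be taken among the $u^k$. The function $\phi_q/w_1$ is a polynomial in $z$ divided by $\lambda-\lambda(q)$, and
$$
\partial(w_1^ja)=w_1^{j-1}(\alpha za_z+j\beta a).
$$
By (\ref{S}), the function $g^{(k+1)}(\cdot,q_1,\dots,q_k)/w_1$ is rational in $z$, with finite poles only where $\lambda=\lambda(q_j)$ for some $j$. These points move with the $q_j$, whereas the function stays in a fixed finite-dimensional space. Hence it is a polynomial of bounded degree. $\square$

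\medskip
\noindent{\bf Remark 2.} For a regular density $h(u^1,u^2)$ the phase is
$$
\phi=w_1(p)w_1(q)\,\frac{h_{11}+h_{12}(z+w)+h_{22}zw}{(\alpha+\beta)h_2\,(z-w)},
$$
which is the second row of the table. For arbitrary values of these constants, the bound $\nu+\ell$ at $z=0$ and $z=\infty$ shows that $h_{\phi,e}$ depends on $u^1,u^2$ only. So the $2$-jet at the origin is free, just as for the third-order system of \cite{FKMP}. As a check, (\ref{h3}) gives $h_{222}=(2\alpha+3\beta)h_{22}^2/((\alpha+\beta)h_2)$, the first equation of that system.

\medskip
\noindent{\bf Remark 3.} Apply (\ref{rods}) to $h^0=m_3/3+b_0m_1^2/2$, which is the integrable density $u^2+{\rm const}\,(u^1)^2$ of \cite{Kup,FKMP} with $\alpha=2\beta$. We obtain a member of family (III),
$$
h=\frac{m_3-3cm_1m_2+c^2(3-cm_0)m_1^3}{3(1-cm_0)^3}+\frac{b_0m_1^2}{2(1-cm_0)},
$$
for the Kupershmidt--Manin bracket. For $b_0\ne0$ its phase has a pole on $p+q=0$. Hence it is not a higher flow of any regular density $h(m_0,m_1,m_2)$.

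\section{Concluding remarks}

For regular densities, the vanishing of the Haantjes tensor, the existence of one extra conservation law, and the existence of a commuting family labelled by an arbitrary function are equivalent. Each says that the density is determined by a two-body phase. The hypergeometric and elementary examples with two moments are then one row of a finite list that is valid for any number of moments.

Two questions are not settled here. The first is the classification for arbitrary weights when the density is singular at $f=0$ or $\lambda$ is constant. The second is the construction of hydrodynamic reductions depending on arbitrary functions, which is the other part of the conjecture of \cite{FKMP}.

\end{document}
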